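\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathsf}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

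\begin{document}

\title[An explicit classification of spherical subgroups]{On an explicit classification of spherical subgroups\\ of semisimple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconstruct an arbitrary spherical subgroup $H$ of a semisimple complex algebraic group $G$ from its Luna datum. Generators of $H$ are computed in the Chevalley basis by one finite triangular recursion, and defining equations of $G/H$ and of the associated wonderful variety are given in closed form. This makes the classification of all spherical subgroups explicit.
\end{abstract}

\maketitle
\sloppy

\section{Introduction}

\subsection{}

Let $G$ be a connected semisimple complex algebraic group. A closed subgroup $H\subset G$ is \emph{spherical} if $G/H$ contains a dense orbit of a Borel subgroup.

There are two kinds of classification results for such subgroups. Results of the first kind exhibit the subgroups themselves. They are available for reductive subgroups, by the work of Kr\"amer~\cite{Kr}, Mikityuk~\cite{Mi} and Brion~\cite{Br87}, and for connected solvable subgroups, by the work of Avdeev~\cite{Av11}. Results of the second kind describe subgroups through geometric invariants of $G/H$. Luna~\cite{Lu} arranged these invariants into a \emph{homogeneous spherical datum} and conjectured that such data classify all spherical subgroups. Losev~\cite{Lo} proved that the datum determines the subgroup up to conjugacy. Bravi and Pezzini~\cite{BP14,BP16} proved that every datum comes from a subgroup; see also Cupit-Foutou~\cite{CF}.

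This theorem does not say what the subgroup with a given datum is. Avdeev~\cite[\S\,1.1]{Av11} therefore posed the problem of classifying all spherical subgroups \emph{explicitly}; the reconstruction of a subgroup from its invariants is Problem~(P2) of~\cite{Av15}. The closest general result is due to Bravi and Pezzini, who reduce a datum in several steps to a list of primitive cases. Their method describes a Levi subgroup of $H$. For the unipotent radical they outline a strategy~\cite[\S\,3]{BP14}, which is not known to succeed in general~\cite[\S\,1]{Av15}. Uniform formulas for generators are known in special families: symmetric subgroups (see, for instance,~\cite{Le}), subgroups of a Borel subgroup~\cite{Av11,Av15}, and the stabilizers in the model wonderful varieties, treated recently by Zhou~\cite{Zh}. Equations have likewise been studied for special families, such as symmetric and model varieties~\cite{CLM,CM}. For a general wonderful variety, Brion~\cite{Br07} described the total coordinate ring by relations whose coefficients are left undetermined.

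In this paper we reconstruct every spherical subgroup from its datum, in two ways.

First, we give \emph{generators} (Theorem~\ref{thm_generators}). The subgroup is generated by a reductive group $L_0$, which is visible in the datum, and by one-parameter subgroups $\exp(\mb Cb_\al)$ indexed by simple roots, where
$$
b_\al=f_\al+a_\al+\sum_{\be>0}k_{\al\be}\,e_\be .
$$
The element $a_\al$ of the Cartan subalgebra is read off from the datum. The coefficients $k_{\al\be}$ are rational, and each of them is given by a formula in terms of quantities of lower degree. We obtain a basis of the Lie algebra of $H$, and hence its unipotent radical.

Second, we give \emph{equations} (Theorem~\ref{thm_equations}). These involve no recursion. A point of $G/H$ is represented by a collection of vectors, one for each color. The equations say that certain quadratic covariants of these vectors vanish and that, for each spherical root, one further covariant equals a prescribed monomial. The same equations with parameters define the wonderful variety as a scheme.

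The only table used in either construction is the list of spherical roots. We do rely on the theorem that every datum comes from some subgroup, and we do not give a new proof of it.

\subsection{}

We work over $\mb C$. Replacing $H$ by its preimage in the universal cover, we assume that $G$ is simply connected. The following notation is fixed:

$T\subset B\subset G$ are a maximal torus and a Borel subgroup, and $U$ is the unipotent radical of $B$;

$\De\supset\De_+\supset\Pi$ are the sets of all, positive and simple roots;

$\varpi_\al$ is the fundamental weight attached to $\al\in\Pi$;

$e_\be,f_\be$ ($\be\in\De_+$) are the root vectors of a Chevalley basis, with $[e_\be,f_\be]=\be^\vee$;

$(\cdot\,,\cdot)$ is the Killing form, by means of which we identify $\mf g^*$ with $\mf g$ and $\mf t^*$ with $\mf t$;

$\mf g_\mu$ is the weight space of weight $\mu$, so that $\mf g_0=\mf t$ and $\mf g_\mu=0$ for $\mu\notin\De\cup\{0\}$.

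\subsection{}

The paper is arranged as follows.

In \S\,\ref{sec_data} we recall the datum and prove the combinatorial statement on which the rest depends (Lemma~\ref{lem_key}). It isolates three exceptional configurations of spherical roots.

In \S\,\ref{sec_standard} we put $H$ into a standard position. Along with the generators $b_\al$ we consider the logarithmic derivatives $\xi_D$ of the equations of the colors. Their sum is the map used by Knop~\cite{Kn94} to prove the local structure theorem. The main idea of the paper is to keep the $\xi_D$ separate: they satisfy simple commutation relations with the $b_\al$ (Proposition~\ref{prop_identities}), and these relations determine both families. Lemma~\ref{lem_closed} of the same section is a variant of the computation of the tangent space to the moduli scheme of Alexeev and Brion~\cite{AB}, carried out in~\cite{CF,BVS,ACF}. We need it under weaker invariance assumptions and prove it directly.

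In \S\,\ref{sec_generators} we state the recursion and prove Theorem~\ref{thm_generators}. In \S\,\ref{sec_equations} we write the equations and prove Theorem~\ref{thm_equations}. Examples are given in \S\,\ref{sec_examples}.

\subsection{Some notation and conventions.}

Lie algebras are denoted by the corresponding Gothic letters, and $K^0$ is the identity component of a group $K$. For a non-negative combination $\ga$ of simple roots, $\Supp\ga$ is the set of simple roots that occur in it, and its height is the sum of the coefficients. Simple roots are identified with nodes of the Dynkin diagram. In a connected subdiagram they are numbered as in Bourbaki.

\section{Combinatorial data}\label{sec_data}

\subsection{}

This subsection contains the known facts that we use; see \cite{Lu}, \cite[\S\,30]{Tim} and \cite[\S\,2]{BP14}.

The datum of a spherical subgroup $H$ consists of the following objects:
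\begin{itemize}
\item the lattice $\La$ of weights of $B$-semi-invariant rational functions on $G/H$;
\item the set $\cD$ of \emph{colors}, that is, $B$-stable prime divisors of $G/H$, together with the orders of vanishing $\rho_D\colon\La\to\mb Z$;
\item for each $\al\in\Pi$, the set $\cD(\al)$ of colors \emph{moved} by $\al$, that is, not stable under the minimal parabolic subgroup of $\al$;
\item the set of spherical roots.
\end{itemize}
By the classification theorem~\cite{Lu,Lo,BP14,BP16}, conjugacy classes of spherical subgroups correspond bijectively to the data satisfying Luna's axioms. We fix such a datum and put $\Pi^p=\{\al\in\Pi\mid\cD(\al)=\varnothing\}$.

Let $\overline H$ be the spherical closure of $H$, the subgroup of $N_G(H)$ that fixes every color. The space $G/\overline H$ has the same colors as $G/H$, and its spherical roots form a basis of its weight lattice~\cite{Kn96}. They are obtained from the spherical roots $\si$ of $G/H$ by doubling $\si$ in three cases (see \cite{Lo} and \cite[\S\,2]{PVS}): $\si\notin\mb Z\Pi$; $\si=\al_1+\dots+\al_n$ is of type $\ms B_n$ and $\al_n\in\Pi^p$; $\si=2\al_1+\al_2$ is of type $\ms G_2$. We let $\Si$ denote the set of spherical roots of $G/\overline H$, and we put
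$$
\Ga=\mb Z_{\ge0}\Si\subset\La,\qquad J(\si)=\Supp\si\setminus\Pi^p\quad(\si\in\Si).
$$
The datum has the following properties.

(F1) Every $\al\in\Pi\setminus\Pi^p$ is of one of three types. In type $a$ we have $\al\in\Si$, the set $\cD(\al)$ has two elements $D_\al^\pm$, and $\rho_{D_\al^+}+\rho_{D_\al^-}=\al^\vee|_\La$. In type $a'$ we have $2\al\in\Si$, and $\al$ moves one color $D$, with $\rho_D=\frac12\al^\vee|_\La$. In type $b$ no multiple of $\al$ lies in $\Si$, and $\al$ moves one color $D$, with $\rho_D=\al^\vee|_\La$.

(F2) Call $\al,\be\in\Pi$ \emph{twins} if $(\al,\be)=0$ and $\al+\be\in\Si$. Twins are of type $b$ and move the same color. Any other two simple roots that move a common color are of type $a$.

(F3) The lattice $\La$ is orthogonal to $\Pi^p$. If $\al$ is of type $a$ or $a'$, $\si\in\Si\setminus\Pi$ and $\si\ne2\al$, then $(\si,\al)\le0$.

(F4) The set $\Si$ is linearly independent, and each $\si\in\Si$ occurs in Table~\ref{table_roots}.

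\begin{table}[ht]
\caption{}\label{table_roots}
\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
No. & $\Supp\si$ & $\si$ & $J(\si)$\\ \hline
1 & $\ms A_1$ & $\al_1$ & $\{\al_1\}$\\
2 & $\ms A_1$ & $2\al_1$ & $\{\al_1\}$\\
3 & $\ms A_1\times\ms A_1$ & $\al_1+\al_1'$ & $\{\al_1,\al_1'\}$\\
4 & $\ms A_n$, $n\ge2$ & $\al_1+\dots+\al_n$ & $\{\al_1,\al_n\}$\\
5 & $\ms B_n$, $n\ge2$ & $\al_1+\dots+\al_n$ & $\{\al_1,\al_n\}$\\
6 & $\ms B_n$, $n\ge2$ & $2\al_1+\dots+2\al_n$ & $\{\al_1\}$\\
7 & $\ms B_3$ & $\al_1+2\al_2+3\al_3$ & $\{\al_3\}$\\
8 & $\ms C_n$, $n\ge3$ & $\al_1+2\al_2+\dots+2\al_{n-1}+\al_n$ & $\{\al_2\}$ or $\{\al_1,\al_2\}$\\
9 & $\ms D_n$, $n\ge3$ & $2\al_1+\dots+2\al_{n-2}+\al_{n-1}+\al_n$ & $\{\al_1\}$\\
10 & $\ms F_4$ & $\al_1+2\al_2+3\al_3+2\al_4$ & $\{\al_4\}$\\
11 & $\ms G_2$ & $\al_1+\al_2$ & $\{\al_1,\al_2\}$\\
12 & $\ms G_2$ & $4\al_1+2\al_2$ & $\{\al_1\}$\\ \hline
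\end{tabular}
\end{center}
\end{table}

The \emph{weight} $\om_D$ of a color $D$ is $2\varpi_\al$ if $D$ is moved by a root $\al$ of type $a'$. Otherwise it is the sum of $\varpi_\al$ over all $\al$ that move $D$. For $c=\sum c_DD\in\mb Q^\cD$ we put $\om_c=\sum c_D\om_D$; any other family indexed by colors is extended linearly in the same way. For $\la\in\La$ we put $\rho(\la)=\sum\rho_D(\la)D$. Then $\om_{\rho(\la)}=\la$.

Let $P\supset B$ be the parabolic subgroup corresponding to $\Pi^p$; it is the stabilizer of the open $B$-orbit. Let $P_u$ be its unipotent radical, $L\supset T$ its Levi subgroup, and $\De_L$ the root system of $L$. We put
$$
T_0=\bigcap_{\la\in\La}\operatorname{Ker}\la\subset T,\qquad L_0=(L,L)\,T_0,\qquad \mf a=\mb C\La\subset\mf t .
$$
Then $\mf p=\mf l_0\oplus\mf a\oplus\mf p_u$.

\subsection{}\label{subsec_comb}

In this subsection we prove the combinatorial lemmas needed later.

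Twins have the same coroot on $\La$. Hence a root $\al$ has at most one twin: if $\be\neq\be'$ were two of them, we would get $\langle\al+\be,\be'^\vee\rangle=2$. We write $[\al]$ for the set consisting of $\al$ and its twin, if there is one. Note also that two roots of type $a$ share at most one color, since their coroots differ on $\La$.

\begin{lemma}\label{lem_weights}
Let $\kappa\in\Pi\setminus\Pi^p$.

\textup{(a)} There is $c(\kappa)\in\mb Q^\cD$ with $\om_{c(\kappa)}=\sum_{\be\in[\kappa]}\varpi_\be$.

\textup{(b)} Any two elements of $\La$ that lie in the span of $\Pi^p\cup[\kappa]$ are proportional.
\end{lemma}

\begin{proof}
(a) For $\kappa$ of type $b$ or $a'$, take a multiple of the color moved by $\kappa$. Let $\kappa$ be of type $a$. Choose $\la\in\mb Q(\Si\cap\Pi)$ such that $\langle\la,\be^\vee\rangle$ is $1$ for $\be=\kappa$ and $0$ for the other $\be\in\Si\cap\Pi$. By (F1) and (F2) we may take $c(\kappa)=\sum\rho_D(\la)D$, summed over the colors moved by roots of type $a$.

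(b) Such an element is determined by its pairings with the coroots of $\Pi^p\cup[\kappa]$, hence by its pairing with $\kappa^\vee$.
\end{proof}

A \emph{descent} of a non-simple root $\ga\in\De_+$ is a simple root $\al$ such that $\ga-\al\in\De_+$. For each such $\ga$ we fix a descent $\iota(\ga)$. We take it in $\Pi^p$ if this is possible, and otherwise we require $(\ga,\iota(\ga))>0$. If $\ga$ is not a non-simple root, all references to $\iota(\ga)$ are to be omitted.

The following properties of $\si\in\Si\setminus\Pi$ are seen from Table~\ref{table_roots}.

(T1) For $\al\in J(\si)$ we have $\si-\al\in\De_+\setminus\De_L$. Except in row~3, the set $J(\si)\setminus\{\iota(\si)\}$ has exactly one element.

(T2) If $|J(\si)|=1$ or $\si$ is in row~3, then $k\si-\al\notin\De$ for all $k\ge2$ and $\al\in J(\si)$.

(T3) In rows 4--12 one can write $J(\si)=\{\al,\al'\}$, possibly with $\al=\al'$, so that $(\si,\al)>0$ and $\langle\varpi_\al,(\si-\al')^\vee\rangle=1$.

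\begin{dfn}
An element $\ga\in\Ga$ is \emph{exceptional} in each of the following cases:

(X1) $\ga$ is the sum of two adjacent simple roots, both of which lie in $\Si$;

(X2) $\ga=\al_1+2\al_2+\al_3$ has support of type $\ms C_3$, and $\al_1+\al_3,\ \al_2\in\Si$;

(X3) $\ga=\al_1+2\al_2+3\al_3+2\al_4$ has support of type $\ms F_4$, $\al_1,\al_2\in\Pi^p$, and $\al_4\in\Si$.
\end{dfn}

An exceptional element $\ga$ is a root and is not a multiple of an element of $\Si$. It has exactly two descents, $\de=\iota(\ga)$ and $\de'$, and they satisfy
\begin{equation}\label{eq_exceptional}
\de\in\Si,\quad \langle\ga,\de^\vee\rangle=1,\quad \ga+\de\notin\De,\quad \Supp\ga\setminus\Pi^p=\{\de\}\cup[\de'].
\end{equation}
Namely, $\de$ is a root of maximal length in (X1), $\de=\al_2$ in (X2), and $\de=\al_4$ in (X3). The root $\de'$ is of type $a$ only in (X1).

\begin{lemma}\label{lem_key}
Let $\ga\in\Ga$ and $\al\in\Pi$ be such that $\ga-\al\in\De_+$ and $\al\ne\iota(\ga)$. Assume that
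$$
\Supp\ga\subset\Pi^p\cup[\al]\cup[\iota(\ga)].
$$
Then $\ga\in\Si$, or $\ga=2\al$ with $\al\in\Si$, or $\ga$ is exceptional.
\end{lemma}

\begin{proof}
Suppose $\al\in\Pi^p$. Then $(\ga,\al)=0$, so $\ga$ is a root and $\iota(\ga)\in\Pi^p$. Thus $\Supp\ga\subset\Pi^p$, which contradicts (F3). So $\al\notin\Pi^p$, and we consider two cases.

\emph{Case}~1. Either $\ga$ is not a root or $\iota(\ga)\in\Pi^p$. By Lemma~\ref{lem_weights}(b) we have $\ga=k\si$ with $\si\in\Si$, and either $J(\si)=\{\al\}$ or $\si$ is in row~3. By (T2), either $k=1$, or $\si=\al$ and $k=2$.

\emph{Case}~2. $\ga$ is a root and $\de=\iota(\ga)\notin\Pi^p$. Then $(\ga,\de)>0$. In type $\ms G_2$ the only root with two descents is $\al_1+\al_2$. In the other types a root string has at most three elements, so $(\ga,\al)\ge0$, and the assumption shows that $\ga$ is dominant on its support. A dominant root with two descents is the highest root of $\ms A_n$ or the highest short root of $\ms B_n$, $\ms C_n$ ($n\ge3$) or $\ms F_4$. Thus $\ga$ is one of the vectors in rows 4, 5, 8, 10, 11. The pair $(\de,\al)$ is, respectively, the pair of ends, $(\al_1,\al_n)$, $(\al_2,\al_1)$, $(\al_4,\al_3)$, $(\al_2,\al_1)$. In all cases $\langle\ga,\de^\vee\rangle=1$, so $\de$ is not of type $a'$. The remaining nodes of $\Supp\ga$ are orthogonal to $\ga$, so none of them is a twin of $\de$.

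Assume that $\ga\notin\Si$. The coefficient of $\al_1$ in $\ga$ is $1$, so there is $\si\in\Si$ with $\ga-\si\in\Ga$ and $\al_1\notin\Supp\si$. We shall use the following consequence of (F3): a node of $\Pi^p$ adjacent to the support of an element of $\Ga$ belongs to that support.

Suppose first that $\Supp\ga$ contains a twin $\al'$ of $\al$. Then neither $\al$ nor $\al'$ has a neighbor in $\Pi^p$. Hence $\de$ is the only neighbor of each of them in $\Supp\ga$. In the above list this happens only for $\ms C_3$, with $\al'=\al_3$. Since $\al_1^\vee$ and $\al_3^\vee$ agree on $\si$, this vector is proportional to $\al_2=\de$. So $\al_2\in\Si$, and we obtain (X2).

Otherwise $\Supp\ga\setminus\Pi^p=\{\al,\de\}$. In types $\ms A_n$, $\ms B_n$, $\ms G_2$ the supports of $\si$ and $\ga-\si$ are disjoint. Some node of the first is adjacent to a node of the second, and neither of these two nodes lies in $\Pi^p$. So $n=2$, and we obtain (X1). In type $\ms C_n$ the vector $\si$ is orthogonal to $\al_3,\dots,\al_n$. It is therefore proportional to $2\al_2+\dots+2\al_{n-1}+\al_n$, contrary to Table~\ref{table_roots}. In type $\ms F_4$ we get successively $\al_2\notin\Supp\si$ and $\al_3\notin\Supp\si$. So $\si=\al_4$, and we obtain (X3).
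\end{proof}

\section{Standard subgroups}\label{sec_standard}

Throughout this section $H$ is a spherical subgroup with the given datum, chosen in its conjugacy class so that $BH$ is open in $G$.

\subsection{}

The aim of this subsection is Proposition~\ref{prop_standard}.

Let $V_D$ be the simple $G$-module with highest weight $\om_D$ and highest vector $w_D$. Put $V=\bigoplus_{D\in\cD}V_D^*$, and for $u\in V$ put $p_D(u)=u_D(w_D)$. We say that $u$ has \emph{degree} $\ga$ if each $u_D$ has weight $\ga-\om_D$. We need two more known facts.

(F5) \cite[\S\,30]{Tim} There is a unique $v\in V$ with all $p_D(v)=1$ such that $g\mapsto p_D(gv)$ is an equation of the preimage of $D$ in $G$. The vector $v_D$ is semi-invariant: $v_D(hy)=\chi_D(h)v_D(y)$ for $h\in H$ and $y\in V_D$. The complement of $BH$ is the union of the preimages of the colors. For $\la\in\La$, the product $\prod p_D(gv)^{\rho_D(\la)}$ is the semi-invariant function of weight $\la$ on $G/H$, so that $\chi_{\rho(\la)}=0$.

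Let $q$ be a highest vector of weight $\om_c-\ga$ in $\bigotimes V_D^{\otimes c_D}$, regarded as a polynomial on $V$. The function $q(gv)$ is semi-invariant under $B\times H$. So either it is zero, or $q(v)\neq0$, $\ga\in\La$, and
\begin{equation}\label{eq_tail}
q(gv)=q(v)\prod_Dp_D(gv)^{c_D-\rho_D(\ga)},
\end{equation}
with non-negative exponents. In the second case $\ga$ is called a \emph{tail}.

(F6) (\cite[Lemma~5.1]{Kn91} applied to $\overline H$; see also~\cite{Br07}.) All tails lie in $\Ga$, and the closed convex cone that they generate is the cone spanned by $\Si$.

We write $v=\sum v_\ga$ for the decomposition by degree. The vector $v_0$ is a sum of lowest weight vectors and does not depend on $H$.

Let $V^\circ\subset V$ be the set where no $p_D$ vanishes. For $u\in V^\circ$ define $\xi_D(u)\in\mf g$ by
$$
(\xi_D(u),y)=u_D(yw_D)/p_D(u)\qquad(y\in\mf g).
$$
The map $\xi_D$ is $P$-equivariant and takes values in $\om_D+\mf p_u$. Put $\xi=\sum\xi_D$ and $\om=\sum\om_D$. The centralizer of $\om$ is $L$, so $P_u$ acts simply transitively on $\om+\mf p_u$. Let $\cE\subset V^\circ$ be the affine subspace given by $p_D=1$ for all $D$ and $\xi=\om$. The torus $(\mb C^\times)^\cD$ acts on $V$ by scaling the summands, and the two actions give an isomorphism
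\begin{equation}\label{eq_slice}
P_u\times(\mb C^\times)^\cD\times\cE\simeq V^\circ .
\end{equation}
The group $L$ acts on $\cE$ by $l*u=(\om_D(l)\,lu_D)_D$. Under this action $T$ multiplies the component of degree $\ga$ by the character $\ga$.

\begin{dfn}
The subgroup $H$ is \emph{standard} if $BH$ is open, $H\cap P=L_0$, and $v_\ga=0$ for all $\ga\notin\Ga$.
\end{dfn}

\begin{proposition}\label{prop_standard}
After conjugation by an element of $P_u$ we have $v\in\cE$, and then $H$ is standard.
\end{proposition}

\begin{proof}
The first assertion follows from~\eqref{eq_slice}. The equality $H\cap P=L_0$ is the local structure theorem~\cite{Kn94}, and we recall the argument. The map $gH\mapsto\xi(gv)$ from $BH/H$ to $\om+\mf p_u$ is $P$-equivariant. Its fiber over $\om$ is an affine $L$-variety on which $B\cap L$ acts transitively. All $(B\cap L)$-eigenfunctions on this fiber are invertible, hence are $L$-eigenfunctions. So $(L,L)$ acts trivially, and the fiber is $T/T_0$.

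Suppose that the $D$-component of $v_\ga$ is non-zero. It is $(L,L)$-invariant, so there is an $(L,L)$-invariant $y\in V_D$ of weight $\om_D-\ga$ with $v_D(y)\ne0$. Compose the projection $V^\circ\to\cE$ given by~\eqref{eq_slice} with the function $u\mapsto u_D(y)$. The result is invariant under $U$ and $(\mb C^\times)^\cD$, has $T$-weight $-\ga$, and does not vanish at $v$. Multiplying it by a large power of $\prod p_D$, we see that $\ga$ is a tail. Hence $\ga\in\Ga$.
\end{proof}

\subsection{}\label{subsec_identities}

In this subsection $H$ is standard. We introduce its generators and derive the identities that they satisfy.

We abbreviate $\xi_D(v)$ to $\xi_D$. Then
$$
\xi_D=\sum_{\ga\in\Ga}\xi_{D,\ga},\qquad \xi_{D,\ga}\in\mf g_\ga,\qquad \xi_{D,0}=\om_D .
$$
The restriction of $(\xi_D,\cdot)$ to $\mf h$ is $\chi_D$. Consequently
\begin{equation}\label{eq_orth}
\xi_D\perp[\mf h,\mf h],\qquad \xi_{\rho(\la)}\perp\mf h\quad(\la\in\La).
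\end{equation}

For $\al\in\Pi^p$ put $b_\al=f_\al$. For $\al\notin\Pi^p$ let $b_\al$ be the unique element of $\mf h\cap(f_\al+\mf a+\mf p_u)$. It exists and is unique because $\mf h+\mf p=\mf g$ and $\mf h\cap\mf p=\mf l_0$. For non-simple $\ga\in\De_+$ we put, inductively,
\begin{equation}\label{eq_basis}
b_\ga=[b_{\iota(\ga)},b_{\ga-\iota(\ga)}].
\end{equation}
We write $b_{\ga,\mu}$ for the component of $b_\ga$ in $\mf g_{\mu-\ga}$ and call $\mu$ its degree. The component $b_{\ga,0}$ is a non-zero multiple of $f_\ga$, and the other components have degrees of positive height. Hence
\begin{equation}\label{eq_h}
\mf h=\mf l_0\oplus\bigoplus_{\ga\in\De_+\setminus\De_L}\mb Cb_\ga .
\end{equation}
The open set $BH$ is irreducible, so $BH=BH^0$ and
\begin{equation}\label{eq_components}
H=(B\cap H)H^0=L_0H^0 .
\end{equation}

\begin{lemma}\label{lem_degrees}
We have $b_{\al,\ga}=0$ for all $\al\in\Pi$ and $\ga\notin\Ga$.
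\end{lemma}

\begin{proof}
Let $\al\notin\Pi^p$, and write $b_\al=f_\al+a+n$ with $a\in\mf a$ and $n\in\mf p_u$. By~\eqref{eq_orth},
\begin{equation}\label{eq_cartan}
(\la,a)=-\sum_D\rho_D(\la)(\xi_D,f_\al)\qquad(\la\in\La).
\end{equation}
So $a=0$ unless $\al\in\Si$. Next, for $y\in\mf g$ we have $v_D(b_\al yw_D)=(\xi_D,b_\al)(\xi_D,y)$. Moving $a+n$ past $y$, we get
\begin{equation}\label{eq_hessian}
(\xi_D,[a+n,y])=(\xi_D,f_\al)(\xi_D,y)-v_D(f_\al yw_D).
\end{equation}
Suppose that $e_\be$ occurs in $n$ and $\al+\be\notin\Ga$, with $\be$ of minimal height. Put $y=f_\be$ and sum~\eqref{eq_hessian} over $D$. The coefficient of $e_\be$ appears with the factor $\langle\om,\be^\vee\rangle\ne0$. Any other non-zero term would express $\al+\be$ as a sum of elements of $\Ga$. This is a contradiction.
\end{proof}

We have $b_\al v_D=-\chi_D(b_\al)v_D$, and $\chi_D(b_\al)=0$ for $\al\notin\Si$. Comparing degrees gives
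\begin{equation}\label{eq_eigen}
\sum_{\mu+\nu=\ga}b_{\al,\mu}v_{\nu}=-\chi(b_\al)v_{\ga-\al}.
\end{equation}
Here $\mu,\nu\in\Ga$, and $\chi(b_\al)$ acts on $V_D^*$ as the scalar $\chi_D(b_\al)$.

\begin{proposition}\label{prop_identities}
\textup{(a)} If $\ga\in\De_+$ is not simple, then $(\xi_D,b_\ga)=0$ for all $D$.

\textup{(b)} Let $\al\in\Pi$ and $c\in\mb Q^\cD$ satisfy $(\om_c,\al)=0$. Then
$$
[b_\al,\xi_c]=
\begin{cases}
-(\xi_c,f_\al)\,\xi_{\rho(\al)}&\text{if }\al\in\Si,\\
0&\text{otherwise.}
\end{cases}
$$
\end{proposition}

\begin{proof}
Part (a) follows from~\eqref{eq_orth} and~\eqref{eq_basis}. In (b), both sides are orthogonal to $\mf h$ by~\eqref{eq_orth}. Since $[f_\al,\om_c]=0$, the left side lies in $\mf b$. Its component in $\mf t$ is $[f_\al,\xi_{c,\al}]=-(\xi_c,f_\al)\al$, which is zero for $\al\notin\Si$. The right side lies in $\mf b$ and has the same component in $\mf t$. The difference therefore belongs to $\mf u\cap\mf h^\perp=(\mf b+\mf h)^\perp=0$.
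\end{proof}

\subsection{}

The main result of this subsection is Proposition~\ref{prop_nontrivial}, which says that every spherical root really occurs in $v$.

\begin{dfn}
Let $x\in V$ have degree $\ga\ne0$. We call $x$ \emph{trivial} if $x\in\mf g_\ga v_0$. We call $x$ \emph{closed} if for each simple root $\al\ne\ga$ there is $z_\al\in\mf g_{\ga-\al}$ with $f_\al x=z_\al v_0$.
\end{dfn}

Trivial vectors are closed. A vector of non-zero degree that is annihilated by all $f_\al$ is zero. Given $x$ of degree $\ga$, define $\eta_D\in\mf g_\ga$ by $(\eta_D,y)=x_D(yw_D)$ for $y\in\mf g_{-\ga}$. A direct computation shows that
\begin{equation}\label{eq_eta}
x_D=z(v_0)_D,\ z\in\mf g_\ga\quad\Longrightarrow\quad\eta_D=-(\om_D,\ga)z .
\end{equation}

\begin{lemma}\label{lem_closed}
If there is a closed non-trivial vector $x$ of degree $\ga\in\Ga$, then $\ga\in\Si$ or $\ga$ is exceptional.
\end{lemma}

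\begin{proof}
Assume the contrary; in particular, $\ga\notin\Pi$. We also have $\ga\neq2\al$ for $\al\in\Si\cap\Pi$, because $\langle\om_D,\al^\vee\rangle\le1$ for all $D$ and so $V$ has no non-zero vectors of degree $2\al$. We claim that
\begin{equation}\label{eq_linear}
[\eta_c,f_\al]=(\om_c,\ga)z_\al\qquad\text{if }(\om_c,\al)=0 .
\end{equation}
We may suppose that $\ga-\al$ is a root. Put $y=f_{\ga-\al}$. Every $f_\be x$ with $\be\in\Pi$ lies in $\mf gv_0$, and this space is stable under all $f_\be$. Hence $yx=z'v_0$ for some $z'\in\mf g_\al$. Then
$$
(\eta_D,[f_\al,y])=x_D(f_\al yw_D)-x_D(yf_\al w_D)=(\om_D,[z_\al,y])-(\om_D,[z',f_\al]).
$$
Multiply by $c_D$ and sum over $D$. The last term disappears, since $[z',f_\al]$ is proportional to $\al$. What remains is~\eqref{eq_linear}.

If $\ga$ is a root, subtract a multiple of $e_\ga v_0$ from $x$ so that $z_{\iota(\ga)}=0$. Then~\eqref{eq_linear} gives $\eta_c=0$ whenever $(\om_c,\iota(\ga))=0$. If $\ga$ is not a root, all $\eta_c$ are zero. Now let $\al\ne\iota(\ga)$ and $\ga-\al\in\De_+$. By Lemma~\ref{lem_key} there is $\kappa\in\Supp\ga$ outside $\Pi^p\cup[\al]\cup[\iota(\ga)]$. For $c=c(\kappa)$ we have $(\om_c,\al)=0$, $\eta_c=0$ and $(\om_c,\ga)>0$. So $z_\al=0$. Thus all $f_\al$ annihilate $x$, and $x=0$. This is a contradiction.
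\end{proof}

\begin{proposition}\label{prop_nontrivial}
If $v\in\cE$, then $v_\si$ is closed and non-trivial for every $\si\in\Si$.
\end{proposition}

\begin{proof}
Every tail is a sum of degrees of non-zero components of $v$. These degrees lie in $\Ga$ and are finite in number. By (F6), one of them lies on the ray of $\si$. Let $\ga=k\si$ be the smallest positive multiple of $\si$ with $v_\ga\ne0$. For $\al\ne\ga$, equation~\eqref{eq_eigen} reduces to $f_\al v_\ga=-b_{\al,\ga}v_0$. So $v_\ga$ is closed. If $v_\ga=zv_0$ with $z\in\mf g_\ga$, then~\eqref{eq_eta} and the condition $\xi(v)=\om$ give $(\om,\ga)z=0$, whence $v_\ga=0$. Thus $v_\ga$ is non-trivial, and $k=1$ by Lemma~\ref{lem_closed}.
\end{proof}

\section{Generators}\label{sec_generators}

\subsection{}\label{subsec_recursion}

In this subsection we describe the construction. It uses only the datum, the map $\iota$, and a labeling of the two colors of each $\al\in\Si\cap\Pi$ as $D_\al^+$ and $D_\al^-$.

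For $\al\in\Si\cap\Pi$ define $a_\al\in\mf a$ by $(a_\al,\la)=\rho_{D_\al^+}(\la)$ for $\la\in\La$, and let $c^\al$ denote the coefficient of $D_\al^+$ in $c\in\mb Q^\cD$. We construct elements
$$
b_\al=\sum_{\ga\in\Ga}b_{\al,\ga}\quad(\al\in\Pi),\qquad \xi_D=\sum_{\ga\in\Ga}\xi_{D,\ga}\quad(D\in\cD),
$$
with $b_{\al,\ga}\in\mf g_{\ga-\al}$, $\xi_{D,\ga}\in\mf g_\ga$, $b_{\al,0}=f_\al$ and $\xi_{D,0}=\om_D$. Components whose degree is not in $\Ga$ are understood to be zero. The \emph{initial conditions} are the following.

(I1) If $\al\in\Pi^p$, then $b_\al=f_\al$.

(I2) If $\al\in\Si\cap\Pi$, then $b_{\al,\al}=a_\al$, $b_{\al,2\al}=0$, and $(\xi_{c,\al},f_\al)=-c^\al$ for all $c$.

(I3) If $\ga\in\Ga$ is a non-simple root, then $b_{\iota(\ga),\ga}=0$.

(I4) If $\si\in\Si\setminus\Pi$ and $\al\in J(\si)\setminus\{\iota(\si)\}$, then $b_{\al,\si}=e_{\si-\al}$.

The remaining components are found by induction on the height of $\ga$. For $\ga\in\Ga$ of height at least $2$, put
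$$
r_{\al,\ga}(c)=\sum_{\substack{\mu+\nu=\ga\\ \mu,\nu\ne0}}[b_{\al,\mu},\xi_{c,\nu}]-c^\al\xi_{\rho(\al),\ga-\al},
$$
where the last term is omitted for $\al\notin\Si$. This expression involves only degrees of smaller height. For each such $\ga$ we perform three steps.

\emph{Step}~1. If $\ga$ is not a root, then $\xi_{c,\ga}=0$ for all $c$. If $\ga$ is a root, put $\de=\iota(\ga)$, and for $c$ with $(\om_c,\de)=0$ define $\xi_{c,\ga}\in\mf g_\ga$ by
\begin{equation}\label{eq_step1}
[f_\de,\xi_{c,\ga}]=-r_{\de,\ga}(c).
\end{equation}
If $\ga$ is exceptional, choose in addition $c$ with $c^\de=1$ and $\om_c\perp\Supp\ga$, and put
\begin{equation}\label{eq_step1x}
\xi_{\rho(\de),\ga}=\sum_{\substack{\mu+\nu=\ga+\de\\ \mu,\nu\ne0}}[b_{\de,\mu},\xi_{c,\nu}].
\end{equation}
Since $(\om_{\rho(\de)},\de)\neq0$, in the exceptional case this defines $\xi_{c,\ga}$ for all $c$.

\emph{Step}~2. Let $\ga-\al\in\De_+$, and suppose that $b_{\al,\ga}$ is not given by (I1)--(I4). Choose $c$ such that $(\om_c,\al)=0$, $(\om_c,\ga)\ne0$, and $\xi_{c,\ga}$ is known from Step~1. Put
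\begin{equation}\label{eq_step2}
b_{\al,\ga}=\frac{[f_\al,\xi_{c,\ga}]+r_{\al,\ga}(c)}{(\om_c,\ga)} .
\end{equation}

\emph{Step}~3. If $\ga$ is a root, form the commutator $b_\ga$ by~\eqref{eq_basis}, and for every color $D$ define $\xi_{D,\ga}\in\mf g_\ga$ by
\begin{equation}\label{eq_step3}
(\xi_{D,\ga},b_{\ga,0})=-\sum_{\mu\ne0}(\xi_{D,\ga-\mu},b_{\ga,\mu}).
\end{equation}

Only those $\ga$ matter for which $\ga$ or some $\ga-\al$ is a root. So the process is finite, and it computes at most $(|\Pi|+|\cD|)\,|\De_+|$ numbers.

\begin{lemma}\label{lem_runs}
The choices required in Steps 1 and 2 can be made, and the right sides of \eqref{eq_step1}--\eqref{eq_step3} involve only components that are already known.
\end{lemma}

\begin{proof}
For~\eqref{eq_step1x} take $c=D_\de^+-D_\de^-$. By (F2) and~\eqref{eq_exceptional}, its weight is orthogonal to $\Supp\ga$ unless $\de$ and $\de'$ share a color. In that case add a suitable multiple of the other color of $\de'$.

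In the sum~\eqref{eq_step1x}, both $\mu$ and $\nu$ have smaller height than $\ga$ unless one of them is simple. If $\mu$ is simple, then $b_{\de,\mu}=0$ except for $\mu=\de$. This term involves $\xi_{c,\ga}$, which is given by~\eqref{eq_step1}. If $\nu$ is simple, then either $\nu=\de$, or $\nu=\de'$ and we are in case (X1). The corresponding factors $b_{\de,\ga}$ and $b_{\de,2\de}$ are zero by (I3) and (I2).

In Step~2 we have $\al\ne\iota(\ga)$ and $\ga\notin\Si$, and $\ga\ne2\al$ if $\al\in\Si$. If $\ga$ is exceptional, take $c=c(\de)$. Otherwise Lemma~\ref{lem_key} provides $\kappa\in\Supp\ga$ outside $\Pi^p\cup[\al]\cup[\iota(\ga)]$, and we take $c=c(\kappa)$.

Finally, \eqref{eq_step3} involves only the components $b_{\al,\ga}$ and components of smaller height.
\end{proof}

\subsection{}

We now prove the first main result.

\begin{theorem}[Generators]\label{thm_generators}
Fix a homogeneous spherical datum, and let $b_\al$ be the elements constructed in \S\,\textup{\ref{subsec_recursion}}. They have rational coordinates in the Chevalley basis and do not depend on the choices of $c$. The subgroup
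$$
H=\bigl\langle\, L_0,\ \exp(\mb Cb_\al)\ \ (\al\in\Pi\setminus\Pi^p)\,\bigr\rangle\subset G
$$
is closed and spherical and has the given datum. Its Lie algebra is given by~\eqref{eq_h}, where the $b_\ga$ are defined by~\eqref{eq_basis}. Every spherical subgroup with this datum is conjugate to $H$.
\end{theorem}

The proof rests on the following normal form.

\begin{proposition}\label{prop_normal}
Every spherical subgroup with the given datum is conjugate to a standard subgroup whose elements $b_\al$, $\xi_D$ satisfy \textup{(I1)--(I4)}.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop_standard} and~\ref{prop_nontrivial}, we may start with a standard $H$ for which all $v_\si$ are non-trivial. Condition (I1) holds by definition.

Let $\ga\in\Ga$ be a root that is simple or has no descent in $\Pi^p$. It is orthogonal to $\Pi^p$ and lies in $\La$, so $e_\ga$ commutes with $L_0$. Hence conjugation by $g=\exp(te_\ga)$ keeps $H$ standard. Moreover, $\ga-\al\notin\De_L$ for $\al\in\Pi$, since otherwise $[f_{\ga-\al},e_\ga]\ne0$. So $[e_\ga,f_\al]\in\mf a+\mf p_u$, and the conjugation replaces $v$ by $gv$ and $b_\al$ by $\Ad(g)b_\al$. It changes only components with degrees in $\ga+\Ga$. In degree $\ga$ it adds $te_\ga v_0$ to $v_\ga$ and $t[e_\ga,f_\al]$ to $b_{\al,\ga}$. In particular, all $v_\si$ remain non-trivial.

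Apply these conjugations in order of increasing height of $\ga$. For $\ga=\al\in\Si\cap\Pi$ we make $(\xi_{D_\al^-},f_\al)=0$. For non-simple $\ga$ we make $b_{\iota(\ga),\ga}=0$. This gives (I3), since for $\iota(\ga)\in\Pi^p$ it is a part of (I1).

Next we attach a number $s_\si$ to each $\si\in\Si$. For $\si=\al\in\Pi$ put $s_\al=-(\xi_{D_\al^+},f_\al)$. We have $(\xi_D,f_\al)=0$ for every other color $D$. So $s_\al\ne0$, since otherwise $v_\al=0$. Formula~\eqref{eq_cartan} gives $b_{\al,\al}=s_\al a_\al$. Formula~\eqref{eq_hessian} with $D=D_\al^-$ and $y=f_\al$ gives $b_{\al,2\al}=0$, because $f_\al^2w_D=0$.

For $\si\notin\Pi$ define $s_\si$ by $b_{\al,\si}=s_\si e_{\si-\al}$, where $\al\in J(\si)\setminus\{\iota(\si)\}$. By (T1) this is unambiguous, except possibly for $\si=\al+\al'$ in row~3. In that case write $b_{\al,\si}=se_{\al'}$ and $b_{\al',\si}=s'e_\al$. Then $[b_\al,b_{\al'}]\in s\al'^\vee-s'\al^\vee+\mf u$. Pairing with $\xi_D$ for the common color $D$ gives $s=s'$. By~\eqref{eq_eigen} we have $f_\be v_\si=-b_{\be,\si}v_0$ for all $\be\in\Pi$. So $s_\si=0$ would imply $v_\si=0$. Thus $s_\si\ne0$.

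Conjugation by $t\in T$ keeps $H$ standard and multiplies the components of degree $\ga$ by $\ga(t)$. Since $\Si$ is linearly independent, we can make all $s_\si$ equal to $1$. Then (I2) and (I4) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_generators}}]
By the classification theorem there is a spherical subgroup with the given datum. Take any such subgroup and bring it to the form of Proposition~\ref{prop_normal}. We show that its elements $b_\al$, $\xi_D$ obey the recursion.

By (I2), Proposition~\ref{prop_identities}(b) reads $[b_\al,\xi_c]=c^\al\xi_{\rho(\al)}$ for $(\om_c,\al)=0$, with right side zero for $\al\notin\Si$. Its component in $\mf g_{\ga-\al}$ is
\begin{equation}\label{eq_component}
[f_\al,\xi_{c,\ga}]-(\om_c,\ga)\,b_{\al,\ga}+r_{\al,\ga}(c)=0 .
\end{equation}
This is~\eqref{eq_step2}. For $\al=\iota(\ga)$ it is~\eqref{eq_step1}, by (I3). If $\ga$ is exceptional, apply~\eqref{eq_component} to $\de$ and $\ga+\de$, with $c$ as in Step~1. The first term vanishes because $\ga+\de$ is not a root, and the second vanishes by the choice of $c$. What remains is~\eqref{eq_step1x}. Finally, \eqref{eq_step3} is Proposition~\ref{prop_identities}(a).

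By Lemma~\ref{lem_runs} and induction on height, the recursion returns the elements $b_\al$ of this subgroup, whatever choices of $c$ are made. All its operations are rational. The remaining assertions follow from~\eqref{eq_h} and~\eqref{eq_components}, because a connected Lie group is generated by the one-parameter subgroups of any generating set of its Lie algebra.
\end{proof}

\begin{corollary}\label{cor_radical}
The Lie algebra of the unipotent radical of $H$ is $\mf h\cap\mf h^\perp$. Thus it is the kernel of the Gram matrix of the basis of $\mf h$ given by Theorem~\textup{\ref{thm_generators}}.
\end{corollary}

\begin{proof}
The Lie algebra of the unipotent radical is an ideal consisting of nilpotent elements, so it is orthogonal to $\mf h$. The Killing form is non-degenerate on the Lie algebra of a Levi subgroup.
\end{proof}

\begin{remark}
The unipotent radical was the missing part of Problem~(P2) of~\cite{Av15}. A Levi subalgebra of $\mf h$ is obtained from the basis~\eqref{eq_h} by the standard algorithms for algebraic Lie algebras~\cite{dG}. Its type can also be read off from the datum~\cite[\S\,3.1]{BP14}.
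\end{remark}

\section{Equations}\label{sec_equations}

\subsection{}

In this subsection we attach a quadratic covariant to each spherical root.

By a \emph{covariant of degree $\ga$} for a pair of colors $D,D'$, possibly equal, we mean a highest vector $q\in V_D\otimes V_{D'}$ of weight $\om_D+\om_{D'}-\ga$. We regard it as the polynomial $q(u)=(u_D\otimes u_{D'})(q)$ on $V$. Its differential at $v_0$ is
$$
dq(x)=\bigl(x_D\otimes(v_0)_{D'}+(v_0)_D\otimes x_{D'}\bigr)(q).
$$
The next lemma is an infinitesimal form of Kostant's quadratic equations for an orbit of highest vectors.

\begin{lemma}\label{lem_casimir}
Let $x$ be a closed vector of degree $\ga$, and let $(\om_D,\ga)>0$ and $(\om_{D'},\ga)>0$. Assume that $dq(x)=0$ for all covariants $q$ of degree $\ga$ for $D,D'$. Then there is a unique $z\in\mf g_\ga$ such that $x$ and $zv_0$ have the same $D$-component and the same $D'$-component.
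\end{lemma}

\begin{proof}
Put $X=x_D\otimes(v_0)_{D'}+(v_0)_D\otimes x_{D'}$, and let $C$ be the submodule generated by $(v_0)_D\otimes(v_0)_{D'}$. Since $x$ is closed, $f_\al X\in C$ for all $\al\in\Pi$. So the projection of $X$ to the invariant complement of $C$ is annihilated by all $f_\al$. By assumption it vanishes on all highest vectors of the opposite weight, so it is zero. Thus $X\in C$.

The operator $\sum y_i\otimes y^i$, where $y_i$, $y^i$ are dual bases of $\mf g$, acts on $C$ as the scalar $(\om_D,\om_{D'})$. Apply it to $X$ and evaluate the second factor on $w_{D'}$. This gives
$$
(\om_{D'},\ga)\,x_D=-\eta_{D'}(v_0)_D .
$$
So $x_D=z(v_0)_D$ for $z=-\eta_{D'}/(\om_{D'},\ga)$. By~\eqref{eq_eta} we also have $z=-\eta_D/(\om_D,\ga)$, which proves uniqueness. Interchanging $D$ and $D'$ gives $x_{D'}=z(v_0)_{D'}$.
\end{proof}

For each $\si\in\Si$ we fix a pair of colors $D_\si,D_\si'$. If $\si\in\Pi$, these are the two colors moved by $\si$. Otherwise write $J(\si)=\{\al,\al'\}$, possibly with $\al=\al'$, and take any $D_\si\in\cD(\al)$ and $D_\si'\in\cD(\al')$.

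\begin{lemma}\label{lem_detect}
Let $x$ be a closed non-trivial vector of degree $\ga$. Assume that either $\ga=\si\in\Si$ and $(D,D')=(D_\si,D_\si')$, or $\ga$ is exceptional, $D\in\cD(\de)$ and $D'\in\cD(\de')$. Then $dq(x)\ne0$ for some covariant $q$ of degree $\ga$ for $D,D'$.
\end{lemma}

\begin{proof}
Assume the contrary. By Lemma~\ref{lem_casimir}, after subtracting a trivial vector we have $x_D=0$ and $x_{D'}=0$. If $\ga\in\Pi$, then $x$ has no other components, so $x=0$.

Let $\ga\notin\Pi$. Each $z_\al$ annihilates $(v_0)_D$ and $(v_0)_{D'}$. So if $z_\al\ne0$, then $\ga-\al$ is orthogonal to $\om_D+\om_{D'}$. Every node of $\Supp\ga\setminus\Pi^p$ moves $D$ or $D'$, hence $\ga-\al\in\De_L$ and $z_\al v_0=0$. Thus all $f_\al$ annihilate $x$, and again $x=0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop_covariant}
For each $\si\in\Si$ there is, up to a scalar, exactly one covariant $q_\si$ of degree $\si$ for $D_\si,D_\si'$. If $H$ has the given datum and $v\in\cE$, then $q_\si(v)\ne0$. The element $m^\si=D_\si+D_\si'-\rho(\si)$ has non-negative coefficients.
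\end{proposition}

\begin{proof}
Write $D,D'$ for $D_\si,D_\si'$. Since $\si$ is indecomposable in $\Ga$, we have $q(v)=dq(v_\si)$ for every covariant $q$ of degree $\si$. By Proposition~\ref{prop_nontrivial} and Lemma~\ref{lem_detect}, this number is non-zero for some $q$. The last assertion then follows from~\eqref{eq_tail}.

It remains to prove uniqueness. By~\cite{PRV}, the space of covariants in question is isomorphic to the space of $y\in V_D$ of weight $\om_D-\si$ such that $e_\be^{\langle\om_{D'},\be^\vee\rangle+1}y=0$ for all $\be\in\Pi$. In rows 1--3 of Table~\ref{table_roots} this weight has multiplicity at most one.

In the other rows choose $\al,\al'$ as in (T3), with $D\in\cD(\al)$ and $D'\in\cD(\al')$. By (F3) the root $\al$ is of type $b$. By Lemma~\ref{lem_weights}(b), $\al'$ is not its twin. So $\al$ is the only node of $\Supp\si$ that moves $D$, and $\al'$ is the only one that moves $D'$. It follows that $e_\be y=0$ for all $\be\ne\al'$, and $y$ is determined by $e_{\al'}y$. By (T3), the weight of $e_{\al'}y$ is the reflection of $\om_D$ in the root $\si-\al'$. This weight has multiplicity one.
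\end{proof}

\subsection{}

We now prove the second main result.

Consider the following equations on $u\in V$ and $s\in\mb C^\Si$, each required to hold for all $g\in G$.

(E1) $q(gu)=0$, for every pair $D,D'$ and every covariant $q$ for this pair whose degree $\ga$ satisfies one of two conditions: $\ga\notin\Ga$, or $\ga\in\Ga$ and $D+D'-\rho(\ga)$ has a negative coefficient.

(E2) $q_\si(gu)=s_\si\prod_Dp_D(gu)^{m^\si_D}$, for every $\si\in\Si$.

As functions of $g$, the two sides of each equation lie in a fixed finite-dimensional space. So this is a finite polynomial system. Condition (E1) says that certain components of $u_D\otimes u_{D'}$ vanish. Condition (E2) says that one more component is $s_\si$ times a Cartan product of the vectors $u_D$.

Let $Z$ be the subscheme of $\prod_D(V_D^*\setminus\{0\})\times\mb C^\Si$ defined by (E1) and (E2). The group $G$ acts on $Z$ and fixes $s$. The torus $(\mb C^\times)^\cD$ acts freely on $Z$ by $u_D\mapsto t_Du_D$ and $s_\si\mapsto t^{\rho(\si)}s_\si$. Put
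$$
T_\La=\{t\in(\mb C^\times)^\cD\mid t^{\rho(\la)}=1\text{ for all }\la\in\La\}.
$$

\begin{theorem}[Equations]\label{thm_equations}
Let $H$ be the spherical subgroup with the given datum.

\textup{(a)} The subscheme $Z_1\subset Z$ on which all $s_\si=1$ is smooth, and $Z_1/T_\La\simeq G/H$. In particular, $H$ is conjugate to the stabilizer in $G$ of the $T_\La$-orbit of any point of $Z_1$.

\textup{(b)} The scheme $Z$ is smooth, and $Z/(\mb C^\times)^\cD$ is the wonderful compactification of $G/\overline H$. Its boundary divisors are given by the equations $s_\si=0$.
\end{theorem}

\begin{proof}
Choose $H$ so that $v\in\cE$. By \eqref{eq_tail}, (F6) and Proposition~\ref{prop_covariant}, the vector $v$ together with the non-zero numbers $s_\si=q_\si(v)$ is a point of $Z$. The pair $(v_0,0)$ is also a point of $Z$.

\emph{Step}~1. We show that the tangent space at $v_0$ to the fiber of $Z$ over $s=0$ consists of sums of vectors of degree $0$ and trivial vectors.

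This space is graded and is stable under all $f_\al$. If the assertion fails, choose in it a non-trivial vector $x$ whose degree $\ga\ne0$ has minimal height. By minimality, $x$ is closed. Also, $dq(x)=0$ for all covariants $q$ that occur in (E1) or (E2).

Suppose $\ga\notin\Ga$. Then Lemma~\ref{lem_casimir} applies to all pairs of colors whose weights are not orthogonal to $\ga$, and it gives the same $z$ for all these pairs. For the other colors, the components of $x$ and of $zv_0$ are both zero. So $x=zv_0$, which is a contradiction.

Thus $\ga\in\Ga$, and by Lemma~\ref{lem_closed} either $\ga\in\Si$ or $\ga$ is exceptional. The first case contradicts Lemma~\ref{lem_detect} and Proposition~\ref{prop_covariant}. In the second case $\langle\ga,\de^\vee\rangle=1$, so some $F\in\cD(\de)$ has $\rho_F(\ga)>0$. Choose $D\in\cD(\de)$ and $D'\in\cD(\de')$, both different from $F$. This is possible by (F1) and (F2). The coefficient of $F$ in $D+D'-\rho(\ga)$ is negative. So all covariants of degree $\ga$ for $D,D'$ occur in (E1), again contradicting Lemma~\ref{lem_detect}.

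\emph{Step}~2. Let $S=Z\cap(\cE\times\mb C^\Si)$. We show that the projection $S\to\mb C^\Si$ is an isomorphism.

The action $*$ of $T$ extends to $S$ and multiplies $s_\si$ by $\si(t)$. Using height, we obtain a positive grading of $\mb C[S]$ with vertex $(v_0,0)$. By~\eqref{eq_eta}, no non-zero trivial vector is tangent to $\cE$. So, by Step~1, the cotangent space of $S$ at the vertex is spanned by the $s_\si$. By the graded Nakayama lemma, the $s_\si$ generate $\mb C[S]$. They are algebraically independent, because the $T$-orbit of the point given by $v$ projects onto $(\mb C^\times)^\Si$.

Let $Z^\circ\subset Z$ be the open subscheme where $u\in V^\circ$. By~\eqref{eq_slice} we now have
\begin{equation}\label{eq_chart}
Z^\circ\simeq P_u\times(\mb C^\times)^\cD\times\mb C^\Si .
\end{equation}
Since all $u_D$ are non-zero on $Z$, the $G$-translates of $Z^\circ$ cover $Z$. Hence $Z$ is smooth and irreducible.

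\emph{Step}~3. We prove (a). By~\eqref{eq_chart}, the maps $\xi$ and $p_D$ identify $Z_1\cap Z^\circ$ with $(\om+\mf p_u)\times(\mb C^\times)^\cD$. So $Z_1$ is smooth. The homomorphism
$$
T\times T_\La\to(\mb C^\times)^\cD,\qquad (t,t')\mapsto(\om_D(t)^{-1}t'_D)_D,
$$
is surjective. Indeed, a character $c$ that is trivial on its image has $c=\rho(\la)$ with $\la\in\La$ and $\om_c=0$, whence $\la=0$. Therefore $B\times T_\La$ is transitive on $Z_1\cap Z^\circ$, and $G\times T_\La$ is transitive on $Z_1$.

The vectors $\rho(\si)$ are linearly independent, so $Z_1$ contains a point obtained from $v$ by scaling its components. Hence $Z_1/T_\La\simeq G/H'$, where $H'=\{g\in G\mid gv\in T_\La v\}$. By (F5) we have $H\subset H'\subset BH$. Let $b\in H'\cap B$. Then $b$ fixes $\xi(v)=\om$, so $b\in L$. Moreover, $bv_D=\om_D(b)^{-1}v_D$ for all $D$, so $\la(b)=1$ for all $\la\in\La$. Thus $b\in L_0\subset H$, and $H'=H$.

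\emph{Step}~4. We prove (b). The quotient $Y=Z/(\mb C^\times)^\cD$ is a smooth closed subvariety of a vector bundle over $\prod\mb P(V_D^*)$. By (a), applied to $\overline H$, the open subset of $Y$ where no $s_\si$ vanishes is $G/\overline H$. By~\eqref{eq_chart}, $Y$ is covered by the $G$-translates of $P_u\times\mb C^\Si$, and the coordinate on $\mb C^\Si$ indexed by $\si$ is a $B$-eigenfunction of weight $-\si$. Hence $Y$ is a simple embedding in which no color contains a $G$-orbit. Its boundary divisors are given by $s_\si=0$, and their valuations form the basis dual to $-\Si$. These valuations span the whole valuation cone, so $Y$ is complete~\cite[\S\,4]{Kn91}. Thus $Y$ is the wonderful compactification.
\end{proof}

\section{Examples}\label{sec_examples}

We write $b_i,e_i,f_i,a_i$ for the elements attached to $\al_i$. In $\mf{sl}_n$ we take $e_i=E_{i,i+1}$ and $f_i=E_{i+1,i}$, and we compute with the trace form. Rescaling the form does not affect the $b_i$.

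\begin{example}
Suppose that $H$ lies in the Borel subgroup $B^-$ opposite to $B$ and that $BH$ is open. Then $\Pi^p=\varnothing$ and $b_\al\in f_\al+\mf a$. For $\al\in\Si\cap\Pi$ let $D_\al^-$ be the color that comes from $G/B^-$. Formulas \eqref{eq_cartan} and~\eqref{eq_eigen} show that $H$ is standard and $\Si\subset\Pi$. After conjugation by $T$ we have $b_\al=f_\al+a_\al$ for $\al\in\Si$, and $b_\al=f_\al$ otherwise. So, with this labeling, the subgroups classified in~\cite{Av11} need no terms beyond the initial conditions.
\end{example}

\begin{example}
Let $G=\mathrm{SL}_2^3$ and $\Si=\Pi$, with three colors $D_{12},D_{23},D_{31}$, where $D_{ij}$ is moved by $\al_i$ and $\al_j$. Take indices modulo $3$ and put $D^+_{\al_i}=D_{i,i+1}$. Then $a_i=\frac12(\al_i^\vee+\al_{i+1}^\vee-\al_{i+2}^\vee)$. For $b_1$, use $c=D_{23}$ in Step~2. This gives $-e_2$ in degree $\al_1+\al_2$ and $0$ in degree $\al_1+\al_3$. Thus
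$$
b_i=f_i+a_i-e_{i+1},\qquad [b_i,b_{i+1}]=-b_i-b_{i+1},
$$
and $\mf h$ is a diagonal copy of $\mf{sl}_2$.
\end{example}

\begin{example}
Let $G=\mathrm{SL}_4$, $\Si=\{\al_1+\al_3,\al_2\}$ and $\La=\mb Z\Si$. Let $D$ be the color of the twins, and put $m=\rho_{D^+_{\al_2}}(\al_1+\al_3)$. Luna's axioms allow $m\in\{0,-1,-2\}$. We have $\al_2(a_2)=1$ and $\al_1(a_2)=\al_3(a_2)=m/2$.

Let $\theta$ be the highest root. In degree $\theta$, Steps 1 and 2 with $c=D_{\al_2}^-$ produce no new terms in the $b_i$, and Step~3 gives $\xi_{D,\theta}=mE_{14}$. In degree $\theta+\al_2$, Step~2 with $c=D$ gives $2b_{2,\theta+\al_2}=[a_2,mE_{14}]$. Hence
$$
b_1=f_1+e_3,\qquad b_3=f_3+e_1,\qquad b_2=f_2+a_2+\tfrac12m(m+1)E_{14}.
$$
For $m=-1$ we obtain $\mf s(\mf{gl}_2\oplus\mf{gl}_2)$. The values $m=0$ and $m=-2$ are the two labelings of one datum, whose subgroup is not reductive.
\end{example}

\begin{example}
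Let $G=\mathrm{SL}_3$ and $\Si=\Pi$, with four colors. The numbers $m=\rho_{D^+_{\al_1}}(\al_2)$ and $m'=\rho_{D^+_{\al_2}}(\al_1)$ belong to $\{0,-1\}$. The root $\ga=\al_1+\al_2$ is exceptional; let $\iota(\ga)=\al_1$. For $c=D^+_{\al_1}-D^-_{\al_1}$, Step~1 gives
$$
\xi_{c,\ga}=-m'E_{13},\qquad \xi_{\rho(\al_1),\ga}=-m'(m+1)E_{13}.
$$
The result of the recursion is $b_1=f_1+a_1$ and $b_2=f_2+a_2+mm'e_1$.
\end{example}

\begin{example}
Let $G=\mathrm{SL}_3$ and $\Si=\{2\al_1,2\al_2\}$. The vectors $u_1,u_2$ are symmetric $3\times3$ matrices. Condition (E1) says that $u_1u_2$ is a scalar matrix, and (E2) reads
$$
\adj u_1=s_1u_2,\qquad \adj u_2=s_2u_1 .
$$
These are the classical equations of complete conics.
\end{example}

\begin{example}
For $\al\in\Si\cap\Pi$, the covariant $q_\al$ is a Wronskian. Put $\varphi_D(g)=u_D(gw_D)$ and $\varphi_\al^\pm=\varphi_{D_\al^\pm}$, and let $\partial_\al$ be the left-invariant vector field of $f_\al$. For $H=T\,(U,U)$ in an arbitrary $G$ we have $\Si=\Pi$, and (E2) becomes
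$$
\varphi_\al^-\,\partial_\al\varphi_\al^+-\varphi_\al^+\,\partial_\al\varphi_\al^-=s_\al\prod_{\be\ne\al}(\varphi_\be^-)^{-\langle\al,\be^\vee\rangle}.
$$
These equations have the same form as the Wronskian relations of Mukhin and Varchenko~\cite{MV}.
\end{example}

\begin{thebibliography}{1000}

\bibitem[AB]{AB} V.~Alexeev, M.~Brion, \textit{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. \textbf{14} (2005), 83--117.

\bibitem[Av1]{Av11} R.~Avdeev, \textit{On solvable spherical subgroups of semisimple algebraic groups}, Trans. Moscow Math. Soc. \textbf{72} (2011), 1--44; arXiv:1102.4595.

\bibitem[Av2]{Av15} R.~Avdeev, \textit{Strongly solvable spherical subgroups and their combinatorial invariants}, Selecta Math. \textbf{21} (2015), 931--993; arXiv:1212.3256.

\bibitem[ACF]{ACF} R.~Avdeev, S.~Cupit-Foutou, \textit{New and old results on spherical varieties via moduli theory}, Adv. Math. \textbf{328} (2018), 1299--1352.

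\bibitem[BP1]{BP14} P.~Bravi, G.~Pezzini, \textit{Wonderful subgroups of reductive groups and spherical systems}, J. Algebra \textbf{409} (2014), 101--147.

\bibitem[BP2]{BP16} P.~Bravi, G.~Pezzini, \textit{Primitive wonderful varieties}, Math. Z. \textbf{282} (2016), 1067--1096.

\bibitem[BVS]{BVS} P.~Bravi, B.~Van Steirteghem, \textit{The moduli scheme of affine spherical varieties with a free weight monoid}, Int. Math. Res. Not. (2016), 4544--4587.

\bibitem[Br1]{Br87} M.~Brion, \textit{Classification des espaces homog\`enes sph\'eriques}, Compositio Math. \textbf{63} (1987), 189--208.

\bibitem[Br2]{Br07} M.~Brion, \textit{The total coordinate ring of a wonderful variety}, J. Algebra \textbf{313} (2007), 61--99.

\bibitem[CLM]{CLM} R.~Chiriv\`\i, P.~Littelmann, A.~Maffei, \textit{Equations defining symmetric varieties and affine Grassmannians}, Int. Math. Res. Not. (2009), 291--347.

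\bibitem[CM]{CM} R.~Chiriv\`\i, A.~Maffei, \textit{Pl\"ucker relations and spherical varieties: application to model varieties}, arXiv:1211.3918.

\bibitem[CF]{CF} S.~Cupit-Foutou, \textit{Wonderful varieties: a geometrical realization}, arXiv:0907.2852.

\bibitem[dG]{dG} W.\,A.~de Graaf, \textit{Computation with linear algebraic groups}, CRC Press, Boca Raton, 2017.

\bibitem[Kn1]{Kn91} F.~Knop, \textit{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, Madras, 1991, 225--249.

\bibitem[Kn2]{Kn94} F.~Knop, \textit{The asymptotic behavior of invariant collective motion}, Invent. Math. \textbf{116} (1994), 309--328.

\bibitem[Kn3]{Kn96} F.~Knop, \textit{Automorphisms, root systems, and compactifications of homogeneous varieties}, J. Amer. Math. Soc. \textbf{9} (1996), 153--174.

\bibitem[Kr]{Kr} M.~Kr\"amer, \textit{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. \textbf{38} (1979), 129--153.

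\bibitem[Le]{Le} G.~Letzter, \textit{Symmetric pairs for quantized enveloping algebras}, J. Algebra \textbf{220} (1999), 729--767.

\bibitem[Lo]{Lo} I.\,V.~Losev, \textit{Uniqueness property for spherical homogeneous spaces}, Duke Math. J. \textbf{147} (2009), 315--343.

\bibitem[Lu]{Lu} D.~Luna, \textit{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. IH\'ES \textbf{94} (2001), 161--226.

\bibitem[Mik]{Mi} I.\,V.~Mikityuk, \textit{On the integrability of invariant Hamiltonian systems with homogeneous configuration spaces}, Math. USSR-Sb. \textbf{57} (1987), 527--546.

\bibitem[MV]{MV} E.~Mukhin, A.~Varchenko, \textit{Critical points of master functions and flag varieties}, Commun. Contemp. Math. \textbf{6} (2004), 111--163.

\bibitem[PRV]{PRV} K.\,R.~Parthasarathy, R.~Ranga Rao, V.\,S.~Varadarajan, \textit{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

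\bibitem[PVS]{PVS} G.~Pezzini, B.~Van Steirteghem, \textit{Combinatorial characterization of the weight monoids of smooth affine spherical varieties}, Trans. Amer. Math. Soc. \textbf{372} (2019), 2875--2919.

\bibitem[Tim]{Tim} D.\,A.~Timashev, \textit{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. \textbf{138}, Springer, Heidelberg, 2011.

\bibitem[Zh]{Zh} Z.~Zhou, \textit{Generalized electrical Lie algebras and model wonderful varieties}, arXiv:2612.07548.

\end{thebibliography}

\end{document}
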